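\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\def\N{\mathbb{N}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\def\eps{\varepsilon}
\def\sm{\setminus}

\begin{document}

\title[Colour counts of complete infinite subgraphs]{A sharp lower bound for the number of colour counts of complete infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the edges of the complete graph on $\N$ with exactly $k$ colours, and record the number of colours in each complete infinite subgraph. Narayanan proved that at least roughly $\sqrt{2k}$ different numbers are recorded, and Gir\~ao gained a constant factor unless $k$ exceeds a triangular number by $1$ or $2$. Writing $k-1=\binom n2+t=\binom{n+1}2-s$, we prove the lower bound $(1-o(1))\,n\min\{\sqrt{2t},\sqrt s\}$ as $s,t\to\infty$. This has order $k^{3/4}$ for typical $k$, and both terms in the minimum are asymptotically sharp. We also show that the best constant factor in Gir\~ao's theorem is asymptotically $3/2$. Both results rest on a stability theorem.
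\end{abstract}

\maketitle

\section{Introduction}
By Ramsey's theorem~\cite{Ram}, every colouring of the edges of an infinite complete graph with finitely many colours has a complete infinite subgraph that uses just one colour. The anti-Ramsey theory of Erd\H{o}s, Simonovits and S\'os~\cite{ESS} looks instead for subgraphs with as many colours as possible.

Erickson~\cite{Eri} asked which intermediate numbers of colours must occur in a complete infinite subgraph; see Stacey and Weidl~\cite{SW} and Randjelovi\'c~\cite{Ran} for progress on his question. Narayanan~\cite{Nar} asked how many different numbers must occur, and that is the subject of this paper.

\section{Our results}
A \emph{$k$-colouring} is a surjection $\Delta$ from the edges of the complete graph on $\N$ to a set of $k$ colours. Let $\mathcal F_\Delta$ be the set of those $m$ for which some infinite subset of $\N$ spans exactly $m$ colours, and let $\psi(k)$ be the minimum of $|\mathcal F_\Delta|$ over all $k$-colourings. Throughout, the integers $n$, $t$ and $s$ are defined by
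\[
k-1=\binom n2+t=\binom{n+1}2-s,\qquad 0\le t<n.
\]

Narayanan~\cite{Nar} proved that $\psi(k)\ge n$. A rainbow clique in a monochromatic background gives equality when $t=0$, and $\psi(k)=n+1$ when $t=1$. Kittipassorn and Narayanan~\cite{KN} found a short proof by bounding the gaps in $\mathcal F_\Delta$. Settling a conjecture from~\cite{Nar}, Gir\~ao~\cite{Gir} showed that $\psi(k)\ge(1+\alpha)\sqrt{2k}$ whenever $t\ge2$, for an absolute constant $\alpha>0$. Our main result describes how the lower bound grows as $k$ moves away from the triangular numbers.

\begin{theorem}\label{main}
As $\min\{s,t\}\to\infty$, we have
\[
\psi(k)\ge(1-o(1))\,n\min\{\sqrt{2t},\sqrt s\}.
\]
\end{theorem}

The asymmetry between $s$ and $t$ is real, as the following constructions show.

\begin{theorem}\label{upper}
\textup{(i)} If $n\ge3$ and $s=b^2-1$, then $\psi(k)\le(n+1)b$.

\textup{(ii)} If $k-1=\binom r2+\binom a2+d$ with $2\le a\le r^{0.9}$ and $0\le d\le a$, then
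\[
\psi(k)\le(r+1)(a+1)+O(rd\log a).
\]
\end{theorem}

Thus Theorem~\ref{main} is an asymptotic equality whenever $s\le 2t$ and $s+1$ is a square, and whenever $s\ge2t$ and $t$ exceeds a triangular number by $o(\sqrt t/\log t)$. In particular, its constants cannot be improved in any range of $s/t$.

Close to the triangular numbers, we determine the asymptotically best constant in Gir\~ao's theorem.

\begin{theorem}\label{threehalves}
As $k\to\infty$, we have $\psi(k)=(3/2+o(1))n$ if $t=2$, and $\psi(k)\ge(2-o(1))n$ if $t\ge3$.
\end{theorem}

The upper bound for $t=2$ is due to Gir\~ao~\cite{Gir}. For typical $k$ we do not determine the order of $\psi(k)$, but we show that Theorem~\ref{main} misses it by at most about $\sqrt{\log k}$.

\begin{theorem}\label{typical}
If $\omega(k)\to\infty$, then for all $k$ in a set of asymptotic density one,
\[
k^{3/4}/\omega(k)\le\psi(k)\le\omega(k)\,k^{3/4}\sqrt{\log k}.
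\]
\end{theorem}

The lower bounds come from a structural analysis, which also yields the following stability theorem.

\begin{theorem}\label{stability}
There is a constant $c>0$ such that, for large $k$, every $k$-colouring $\Delta$ with $|\mathcal F_\Delta|\le k^{3/4+c}$ has a rainbow clique on at least $\sqrt{2k}-20|\mathcal F_\Delta|/\sqrt k$ vertices.
\end{theorem}

We use several ideas from earlier work. The reduction to a finite problem and the use of private colours appear in~\cite{KN,Gir}, and our twins are an approximate version of the copycat vertices of~\cite{Gir}. Bounding a gap by double counting in a minimal configuration is the method of~\cite{KN}. Distributing colours at random so that all large sets see them is a device from~\cite{SW,Ran}. We also need the following theorem of Katz and Tao~\cite{KT}.

\begin{theorem}\label{KT}
Let $A,B\subset\mathbb Z$ and $G\subset A\times B$. If each of $A$, $B$ and $\{a+b:(a,b)\in G\}$ has size at most $L$, then $|\{a-b:(a,b)\in G\}|\le L^{11/6}$.
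\end{theorem}

Section~\ref{s:low} contains the proofs of Theorems~\ref{stability}, \ref{threehalves} and~\ref{main}, in that order. Theorems~\ref{upper} and~\ref{typical} are proved in Section~\ref{s:up}, and Section~\ref{s:conc} lists some open problems.

\section{Lower bounds}\label{s:low}
We first show that a colouring with few colour counts has a large rainbow clique. We then show that the colour count of every large set is a triangular number plus a remainder, and that each remainder recurs with many triangular numbers. Finally, we count the remainders.

\subsection{Preliminaries}
A \emph{pattern} is a finite set $\Omega$ with a map $\chi$ that colours some of its edges (pairs) and loops (singletons), leaving the rest blank. For $S\subset\Omega$, let $f(S)$ be the number of colours on the edges and loops within $S$, and let $F=\{f(S):S\subset\Omega\}$. Then $\psi(k)$ is the minimum of $|F|$ over patterns with $k-1$ colours.

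Indeed, given $\Delta$, choose a set $\Omega$ of at most $2k$ vertices spanning all the colours. There is an infinite monochromatic set $I$, disjoint from $\Omega$, to which each $v\in\Omega$ is joined in a single colour. Give that colour to the loop at $v$, and regard the colour of $I$ as blank. Then $I\cup S$ spans $f(S)+1$ colours. Conversely, every pattern gives a colouring with $\mathcal F_\Delta=F+1$ in this way.

We write $S+v$ and $S-v$ for adding and deleting a vertex. A set $R$ \emph{covers} a colour in $S$ if the colour appears in $S$ but not in $S\sm R$. A colour covered by $\{v\}$ is \emph{private} to $v$, and $p_S(v)=f(S)-f(S-v)$ counts these colours. An edge is \emph{unique} in $S$ if it has a colour that appears nowhere else in $S$, and is \emph{redundant} otherwise. A set is \emph{rainbow} if all its edges are unique in it. Observe that $H_S(u,v):=p_S(u)-p_{S-v}(u)$ satisfies
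\begin{equation}\label{hess}
H_S(u,v)=\mathbf 1[uv\text{ is unique in }S]-\#\{\text{colours minimally covered by }\{u,v\}\}.
\end{equation}
If $H_S(u,v)\le0$, we call $uv$ a \emph{defect}. By~\eqref{hess}, each defect has a \emph{certificate}: a set of at most two further vertices such that $uv$ is a defect in every subset of $S$ containing $u$, $v$ and the certificate. To keep certificates intact, we shall use the standard fact that a digraph with out-degrees at most $b$ has an independent set containing a proportion $1/(2b+1)$ of its vertices.

For a set function $h$, the \emph{marginal} of $v$ at $S$ is $h(S)-h(S-v)$, and $h$ is \emph{submodular} if marginals never decrease as $S$ shrinks. By~\eqref{hess}, the function $g(S)=f(S)-\binom{|S|}2$ is submodular.

\begin{lemma}\label{submod}
Let $h$ be a submodular function taking at most $q$ values.
\begin{enumerate}
\item[(a)] At any set, fewer than $q$ vertices have positive marginal.
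\item[(b)] From any set, we can delete fewer than $q$ vertices so that all the remaining marginals are nonnegative.
\item[(c)] Let $Z$ and $U$ be disjoint. If, whenever $v\in R\subset Z$, the marginal of $v$ is smaller at $R\cup U$ than at $R$, then $|Z|<2q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), deleting these vertices in turn lowers $h$ at every step. For (b), delete vertices of negative marginal while there are any; this raises $h$ at every step. For (c), apply (b) to $R\mapsto h(R\cup U)$, and then (a) to what remains of $Z$.
\end{proof}

For disjoint sets $S$ and $T$, put $\phi_T(S)=g(S\cup T)-g(S)$.

\begin{lemma}\label{freeze}
Suppose $G\subset Y$ meets at most $e$ loops and redundant edges of $Y$ in total, and let $Y\sm G\supset S_1\supset S_2\supset\cdots$. There is a set $C$ with $|C|\le3e$ such that $\phi_T(S)=\phi_T(S_i)\in[-e,e]$ whenever $T\subset G$ and $C\cap S_i\subset S\subset S_i$.
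\end{lemma}
\begin{proof}
Edges unique in $Y$ contribute nothing to $\phi_T$. Put in $C$ the other ends of the redundant edges meeting $G$. For each colour on these edges or on a loop of $G$, also include an edge or loop of that colour from the last $S_i$ that has one, if any does.
\end{proof}

For the rest of this section, we consider a sequence of patterns with $k-1$ colours, where $k\to\infty$, $|\Omega|\le2k$ and
\begin{equation}\label{few}
|F|\le n^{3/2+o(1)}.
\end{equation}
If any of our lower bounds or Theorem~\ref{stability} failed, it would fail along such a sequence. A \emph{ladder} is a subset of $F$ whose elements are pairwise at least $n^{1-o(1)}$ apart.

\begin{lemma}\label{window}
Fix $\beta\ge0$, let $w=n^{1+o(1)}$, and take any family of ladders, each of size at least $n^{1-\beta-o(1)}$. Some interval of length $n$ meets a proportion $n^{-\beta-o(1)}$ of these ladders and has at most $n^{1/2+\beta+o(1)}$ elements of $F$ within distance $w$.
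\end{lemma}
\begin{proof}
Cover $[0,k]$ by $O(n)$ disjoint intervals of length $n$. Each ladder meets at least $L=n^{1-\beta-o(1)}$ of them. By~\eqref{few}, for a suitable $o(1)$ term, at most $L/2$ intervals violate the second condition. Average over the others.
\end{proof}

\begin{lemma}\label{divisor}
Let $\Z$ be a set of integers of absolute value $O(n^2)$. If for each $z\in\Z$ there are $\ell_z$ positive integers $i$ with $\binom i2+z\in F$, then $|F|\ge\sum_z\ell_z-|\Z|^2n^{o(1)}$.
\end{lemma}
\begin{proof}
If $\binom i2+z=\binom j2+z'$, then $(i-j)(i+j-1)=2(z'-z)$. For $z\ne z'$, this has $n^{o(1)}$ solutions by the divisor bound.
\end{proof}

\subsection{Finding a large rainbow set}
We begin by ruling out patterns whose colours are spread thinly over many vertices.

\begin{lemma}\label{sparse}
Fix $\eps>0$. Let $X$ be a set of $N\to\infty$ vertices with $f(X)\le N^{2-\eps}$, in which each vertex has at least $\delta\ge\log N$ private colours. Then $|F|\ge N^{1-o(1)}\sqrt\delta$.
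\end{lemma}
\begin{proof}
For a vertex $u$, to be chosen shortly, and $B\subset X-u$, put $d(B)=p_{B+u}(u)$. By~\eqref{hess}, adding a vertex to $B$ raises $d$ by at most one. Say that $B$ \emph{generates} $y$ if $y\in B$ or $uy$ is redundant in $B+u+y$. In that case, at most two vertices of $B$ suffice to generate $y$. If $B\subset S$ generates all of $S$, then each colour counted by $d(S)$ lies on the loop at $u$ or on an edge from $u$ to $B$, so $d(S)\le|B|+1$.

No subset of $X$ has more than $f(X)$ unique edges. So for random $u$, $y$ and $B$ with $|B|=\lceil N^{1-\eps/4}\rceil$, the set $B$ fails to generate $y$ with probability at most $2N^{-\eps/2}$. Adding the failures to $B$, we may fix $u$ and a set $A$ of $O(N^{1-\eps/4})$ vertices that generates $X-u$.

For each $v$, choose $\delta-1$ edges at $v$ with distinct colours private to $v$, and direct them away from $v$. At least $N\delta/2$ of these avoid $u$; call them \emph{arcs}.

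\begin{claim*}
There are $S,W\subset X-u$ with $d(S\cup W)\ge d(S)+\delta/2$ and $|W|\le N^{1-\eps/5}$, such that $S$ contains $N^{1-o(1)}\delta$ arcs and is generated by at most $N^{1-\eps/5}$ of its vertices.
\end{claim*}

To prove this, give each arc a \emph{cell}, consisting of its ends and at most four vertices of $A$ that generate them. Write $S(\T)$ for the union of a family $\T$ of cells. We maintain a family $\T$ of $N^{1-o(1)}\delta$ cells, a set $S_0\supset S(\T)$, an integer $M\le d(S_0)$ and a set $Z$. We start with all the cells, $S_0=X-u$, $M=\delta$ and $Z=\varnothing$. A vertex of a cell $\tau$ is \emph{settled} if $\tau\cap Z$ generates it.

Each round below either proves the claim, or passes to a subfamily and settles a further vertex in each of its cells. It adds at most $M/20$ vertices to $Z$ and at most two vertices of $Z$ to each cell, and $M$ never decreases. So at most six rounds are completed, cells have at most $18$ vertices, and $|Z|+1\le M/2$ throughout. Any union of cells is generated by its intersection with $A\cup Z$, which keeps $M=O(N^{1-\eps/4})$.

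Let $\rho=\exp(\sqrt{\log N})$. To start a round, while some $\T'\subset\T$ has $|\T'|\ge|\T|/10$ and $d(S(\T'))>\rho M$, replace $\T$, $S_0$ and $M$ by $\T'$, $S(\T')$ and $d(S(\T'))$. This happens at most $\sqrt{\log N}$ times. Then add to $Z$ the at most $180$ vertices lying in more than a tenth of the cells.

Now repeatedly pick a vertex $y$ of a surviving cell such that $uy$ has a colour that appears neither in the union of the surviving cells, nor on the loop at $u$, nor between $u$ and $Z$. Discard all surviving cells containing $y$, giving each the \emph{mark} $y$. Note that $y$ is unsettled in these cells. Stop once at least half the cells have been discarded. If we get stuck earlier, the union $S$ of the survivors has $d(S)\le|Z|+1\le M/2$. Adding at most $M$ vertices of $S_0$ then raises $d$ to at least $M$, which proves the claim.

Otherwise, let $\T_1$ be the discarded cells and $\T_2$ the survivors, so $|\T_2|\ge2|\T|/5$. Put $r=\lceil4\rho M\rceil$, and let $y_1,\dots,y_r$ be the marks of independent random cells of $\T_1$. Call $y_i$ \emph{isolated} if the other $y_j$ do not generate it, and at most $|\T_2|/2r$ cells of $\T_2$ contain a vertex joined to $\{y_1,\dots,y_r\}$ in the colour $\chi(uy_i)$.

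If $y_1$ is isolated with probability at least $1/2$, fix an outcome with at least $r/2$ isolated marks, and remove from $\T_2$ the cells just described for each of them. At least $|\T|/5$ cells remain, so their union $S$ has $d(S)\le\rho M$. On the other hand, $d(S\cup\{y_1,\dots,y_r\})\ge r/2\ge2\rho M$, which proves the claim.

If not, then $y_2,\dots,y_r$ and $r$ independent random cells of $\T_2$ together generate $y_1$ with probability at least $(1-e^{-1/2})/2>1/6$. So some set of at most $19r$ vertices of $S(\T)$ generates the marks of a sixth of $\T_1$. Split this set into $O(\rho)$ parts of size at most $M/50$. Some two parts generate the marks of $\Omega(|\T|/\rho^2)$ cells. Add these two parts to $Z$, keep only those cells, and add to each at most two vertices of the two parts that generate its mark. This completes the round and proves the claim.

Add the vertices of $W$ to $S$ in turn. For each of $\lceil\delta/2\rceil$ consecutive integers $j$, we obtain a set $S_j\supset S$ with $d(S_j)=j$, generated by a subset $B$ of size $O(N^{1-\eps/5})$. Enlarge $B$ to a set $C\subset S_j$ of size $O(N^{1-\eps/5})$ spanning every colour of $S_j$ that occurs on the loop at $u$ or between $u$ and $B$. Then $d=j$ on all sets between $C$ and $S_j$.

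Delete the vertices of $S_j\sm C$ in random order. An arc in $S_j$ with its tail outside $C$ loses its tail first with probability at least $1/2$, and its colour then vanishes at that step. As each vertex is the tail of at most $\delta$ arcs, in some order there are $N^{1-o(1)}$ steps that each lose $\delta N^{-o(1)}$ colours. Hence, for each $j$, there are $L=N^{1-o(1)}$ integers $x$, pairwise at least $\delta$ apart, with $x,x+j\in F$.

Partition $\mathbb Z$ into intervals of length $\delta$. Fewer than $L/8$ of them contain more than $8|F|/L$ elements of $F$, so at least $L\delta/4$ of our pairs $(x,x+j)$ avoid these intervals. For a given $x$, the numbers $x+j$ lie in at most two intervals. Thus $L\delta/4\le16|F|^2/L$, as required.
\end{proof}

From now on, $\eta=10^{-3}$.

\begin{lemma}\label{near}
There is a set of $n^{1+o(1)}$ vertices in which the redundant edges have maximum degree at most $n^{1-\eta}$.
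\end{lemma}
\begin{proof}
Delete the vertices of $\Omega$ in turn, always choosing one with the fewest private colours. By Lemma~\ref{sparse}, while $N\ge n^{1+\eps}$ vertices remain, a deletion loses at most $\max\{\log N,n^{3+o(1)}/N^2\}$ colours. At most $|F|$ deletions lose any colour, so these deletions lose $o(k)$ colours in all. Letting $\eps\to0$ slowly, we get a set of $n^{1+o(1)}$ vertices with at least $k/2$ colours.

Among its nonempty subsets, let $X$ maximise $f(X)/|X|^{1.9}$. Since $f(X)\le|X|^2$, we have $|X|=n^{1+o(1)}$ and $f(X)=n^{2-o(1)}$. By maximality, every vertex has at least $(1.9-o(1))f(X)/|X|=n^{1-o(1)}$ private colours in $X$. Only the colour of a unique edge is private to two vertices, so $X$ has at least $(0.9-o(1))f(X)$ unique edges. Each other colour has at most four minimal covers of size two. Hence the graph $G$ of pairs with $H_X=1$ has at least $f(X)/3$ edges.

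There are therefore $n^{1-o(1)}$ vertices of degree $n^{1-o(1)}$ in $G$. If half of them have at most $n^{1-\eta}$ non-neighbours in $G$, we are done. Suppose not.

For each colour $c$ of $X$, some set of at most $15$ of its edges and loops has the same covers of size at most three as $c$. (Pick one of them; for each of its ends, pick one avoiding that end if possible; and continue branching until three vertices are being avoided.) Let $K_c$ be the set of their vertices. If $|R\cap K_c|\le3$, then $R$ covers $c$ if and only if $R\cap K_c$ does. A vertex lies in at most $|X|$ sets $K_c$, so $\sum_y|H_X(u,y)|\le30|X|$ for every $u$.

By pigeonholing, there are an integer $0\le h\le n^{\eta+o(1)}$ and $n^{1-\eta-o(1)}$ vertices $u$, each with $H_X(u,y)=1$ for $n^{1-o(1)}$ vertices $y$ and $H_X(u,y')=-h$ for $n^{1-2\eta-o(1)}$ vertices $y'$. Apply the Cauchy--Schwarz inequality to their sets of pairs $(y,y')$. For $n^{2-6\eta-o(1)}$ pairs $u,v$, we get sets $Z_1$ and $Z_2$ of size $n^{1-4\eta-o(1)}$ such that $H_X(u,\cdot)$ and $H_X(v,\cdot)$ both equal $1$ on $Z_1$ and $-h$ on $Z_2$.

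Choose such a pair that lies in at most $n^{6\eta+o(1)}$ sets $K_c$, and remove these sets from $Z_1\cup Z_2$. The sets $K_c$ with $c$ appearing at $u$ or $v$ contain $n^{1+o(1)}$ pairs in total. Sample the vertices with probability $n^{-5\eta}$ and delete those in surviving pairs. In this way we arrange that $|Z_1|=|Z_2|=\lfloor n^{1-10\eta}\rfloor$ and that each of these sets $K_c$ meets $Z_1\cup Z_2$ at most once.

The effects of deleting vertices of $Z_1\cup Z_2$ on the private colours of $u$ and $v$ are now additive. If $R$ consists of the first $r_1$ vertices of $Z_1$ and the first $r_2$ of $Z_2$, then passing from $X$ to $X\sm R$ lowers both $p(u)$ and $p(v)$ by $r_1-hr_2$, and leaves $H(u,v)$ unchanged. Take $r_1=j+hi$ and $r_2=i$, where $1\le i,j\le n^{1-12\eta}$. Then $a=f(X\sm R)$ and $b=f((X\sm R)-u-v)$ satisfy
\[
a-b=c_1-2j\qquad\text{and}\qquad a+b=2f((X\sm R)-u)+c_2,
\]
where $c_1$ and $c_2$ do not depend on $i$ or $j$. For each $j$, the values of $a$ form a ladder, since every remaining vertex keeps $n^{1-o(1)}$ private colours. Lemma~\ref{window} with $\beta=12\eta$ and Theorem~\ref{KT} now give $1-24\eta\le\frac{11}6(\frac12+12\eta)$, which is false.
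\end{proof}

\begin{lemma}\label{probe}
Let $P\subset Y$ with $|Y|=n^{1+o(1)}$ and $|P|\ge|Y|/2$. Suppose each vertex of $P$ lies on at most $\Lambda$ redundant edges of $Y$, at most $D$ of which are inside $P$, where $1\le D\le\Lambda\le n^{1-\eta}$ and $D\ge\Lambda n^{-0.42}$. Then at most $n^{1-\eta/2}D$ redundant edges of $Y$ lie inside $P$.
\end{lemma}
\begin{proof}
Suppose not. By a random choice, we can label the vertices red and blue so that a sixteenth of these edges have red ends and a blue certificate. Deleting $O(n^{1-\eta})$ vertices destroys a negligible proportion of such edges. So, outside any given $O(n^{1-\eta})$ vertices, we can greedily find $\lfloor n^{1-\eta}/\Lambda\rfloor$ disjoint stars of such edges, each with $\lceil n^{-\eta}D\rceil$ leaves. Call the pair $(T,Z)$, consisting of their centres and their leaves, a \emph{probe}. Note that $n^{0.57}\le|Z|\le n^{1-\eta}$.

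Take a probe $(T_0,Z_0)$, put $Y_0=Y\sm T_0$, and let $C_0$ be given by Lemma~\ref{freeze} for $T_0$ and $Y_0$. For $i=1,\dots,10$, choose a probe $(T_i,Z_i)$ avoiding all earlier sets $T_j$, $Z_j$ and $C_j$, and delete the vertices of $Z_i$ in turn from $Y_{i-1}\sm T_i$. Each is in a defect with a vertex of $T_i$, so by submodularity each deletion strictly increases $\phi_{T_i}$. Let $C_i$, of size $O(n^{1-\eta})$, be given by Lemma~\ref{freeze} for this sequence of sets, and let $Y_i$ be any member of the sequence.

Finally, delete from $Y_{10}$, in turn, $\lfloor|P|/2\rfloor$ vertices of $P$ outside all the $C_i$. As $S$ runs through the resulting sets, the values $f(S\cup T_0)$ form a ladder, while the ten differences
\[
f(S\cup T_i)-f(S\cup T_0)=\phi_{T_i}(Y_i)-\phi_{T_0}(Y_0)
\]
stay fixed and are at most $n$ in absolute value. Our choices of $Y_1,\dots,Y_{10}$ give at least $n^{5.7}$ different vectors of differences. By Lemma~\ref{window} with $\beta=0$, there are $n^{5.7-o(1)}$ different $11$-tuples with entries in a set of size $n^{1/2+o(1)}$, which is impossible.
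\end{proof}

Start with the set from Lemma~\ref{near} and apply Lemma~\ref{probe} with $P=Y$ and $\Lambda=D=n^{1-\eta}$. At most $4n^{1-\eta/2}$ vertices lie on more than $D/2$ redundant edges. Delete them, halve $D$, and repeat until $D<1$. We obtain a rainbow set $P_0$ of size $n^{1-o(1)}$.

\subsection{Proof of Theorem~\ref{stability}}
Call a set \emph{tame} if it has at least $|P_0|/\log n$ vertices and can be made rainbow by deleting at most $n^{0.501}$ of them.

\begin{lemma}\label{regular}
For each tame $Y$, there are an integer $m(Y)=(1+o(1))|Y|$ and a set $Y^*\subset Y$ of size $(1-o(1))|Y|$ with the following properties in $Y$. Every edge inside $Y^*$ is unique, every minimal cover contained in $Y^*$ is a singleton, and every vertex of $Y^*$ has exactly $m(Y)-1$ private colours.
\end{lemma}
\begin{proof}
Let $P\subset Y$ be rainbow with $|Y\sm P|\le n^{0.501}$. We shall shrink $P$ several times, by $o(|Y|)$ vertices in all. A redundant edge inside $P$ shares its colour with an edge or loop meeting $Y\sm P$, so $Y$ has at most $2n^{0.501}|Y|$ redundant edges. We may thus assume that each vertex of $P$ lies on at most $\Lambda=n^{0.505}$ of them. Applying Lemma~\ref{probe} with $D=\Lambda,\Lambda/2,\dots$, keeping $Y$ fixed and shrinking $P$, we may also assume that each lies on at most $n^{0.1}$ of them inside $P$.

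Each colour has at most one edge inside $P$, and hence at most two minimal covers contained in $P$. After removing a random subset of density $1/\log n$ from $P$, we may assume that all such covers have size at most $\log^3n$. Call a subset of $P$ a \emph{flaw} if it is a redundant edge or a minimal cover of size at least two.

Suppose there are $\lceil n^{0.99}\rceil$ disjoint flaws. Each contains a pair that is a defect once the rest of the flaw is deleted. Keep a fifth of the flaws so that none of their certificates meets a kept flaw, and delete from $Y$ all but the chosen pair of each. Next, retain each vertex of $Y\sm P$ independently with probability $n^{-0.1}$. On average, at least $n^{0.79}/5$ certificates survive. By Chernoff's inequality, some outcome $Y'$ retains the certificates of $r=\lceil n^{0.55}\rceil$ pairs and has at most $n^{0.41}$ redundant edges at each vertex of $P\cap Y'$.

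Let $G$ be the union of these $r$ pairs, and let $C$ be given by Lemma~\ref{freeze} for $G$ and $Y'\sm G$. Choose a set $G'\subset(P\cap Y')\sm(G\cup C)$ of size $2r$, and let $C'$ be given by Lemma~\ref{freeze} for $G'$ and $Y''=Y'\sm(G\cup G')$. Fix a bijection from $G$ to $G'$, and for $T\subset G$ let $T'$ be the image of $G\sm T$. Whenever $S$ is obtained from $Y''$ by deleting vertices of $P\sm(C\cup C')$, we have
\[
g(S\cup T\cup T')-g(S)=\phi_T(Y'\sm G)+\phi_{T'}(Y'')=:h(T).
\]
Both summands are submodular in $T$, and $|h|\le n^{0.97}$. By Lemma~\ref{submod}(c), with one end of each pair in $Z$ and the other in $U$, the function $h$ takes more than $r/2$ values. The size of $T\cup T'$ is fixed, so shrinking $S$ gives $n^{1-o(1)}$ disjoint translates of this set of values inside $F$. This contradicts~\eqref{few}.

Removing a maximal family of disjoint flaws, we may therefore assume that $P$ contains none. Then, for all $R\subset P$,
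\begin{equation}\label{exact}
f(Y\sm R)=f(Y)-\sum_{v\in R}p_Y(v)+\binom{|R|}2.
\end{equation}
It remains to show that the numbers $p_Y(v)=|Y|+O(n^{0.505})$, for $v\in P$, are almost all equal.

Suppose no value occurs $n^{0.8}$ times. Sort the vertices by value and split them into blocks of size $\lceil n^{0.8}\rceil$. Some two consecutive blocks have all their values within $n^{0.31}$ of each other, and matching them in order gives pairs with unequal values. Choosing one vertex from each of $\lceil n^{0.6}\rceil$ such pairs gives at least $n^{0.6}$ different sums in an interval of length $O(n^{0.91})$. Deleting further vertices and using~\eqref{exact}, we get $|F|\ge n^{1.6-o(1)}$, a contradiction.

So some value $m-1$ occurs at least $n^{0.8}$ times. Rewrite~\eqref{exact} as
\[
f(Y\sm R)=\binom{m-|R|}2+f(Y)-\binom m2-\sum_{v\in R}(p_Y(v)-m+1).
\]
If $2n^{0.75}$ vertices had other values, then half of these values would lie on the same side of $m-1$, and the last sum would take $n^{0.75}$ values. Lemma~\ref{divisor} would then give $|F|=\Omega(n^{1.55})$. Hence we may take $m(Y)=m$.
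\end{proof}

Define the \emph{remainder} of a tame set to be
\[
z(Y)=f(Y)-\binom{m(Y)}2 .
\]
Deleting subsets of $Y^*$ shows that
\begin{equation}\label{recur}
\binom i2+z(Y)\in F\quad\text{for $(1-o(1))|Y|$ positive integers $i$.}
\end{equation}
By Lemma~\ref{divisor}, the number $q_0$ of different remainders is at most $n^{1/2+o(1)}$. All sets to which we apply $m$ or $z$ from now on are tame and have $\Omega(|P_0|)$ vertices.

\begin{lemma}\label{full}
For $x\in Y$, either $m(Y-x)=m(Y)-1$ and all but $o(|Y|)$ edges at $x$ are unique in $Y$, or $m(Y-x)=m(Y)$ and only $o(|Y|)$ of them are.
\end{lemma}
\begin{proof}
We have $m(Y)-m(Y-x)=H_Y(v,x)$ for all $v\in Y^*\cap(Y-x)^*$. By~\eqref{hess}, it suffices to show that $\{x,v\}$ is a minimal cover for only $o(|Y|)$ vertices $v\in Y^*$.

Each colour has at most two minimal covers of this form, so we may ignore the colours on the loop at $x$ or between $x$ and $Y\sm Y^*$. Any other colour $c$ with such a minimal cover $\{x,v\}$ is covered by $Y^*-x$, and hence by a single vertex $y\in Y^*\sm\{x,v\}$. Then $vy$ has colour $c$. This is impossible, since $vy$ is unique and $c$ appears at $x$.
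\end{proof}

In the first case of Lemma~\ref{full}, we call $x$ \emph{full} in $Y$. A full vertex stays full in every subset of size $\Omega(|Y|)$ that contains it. When only full vertices are deleted, $z$ differs from $g$ by an affine function of the size of the set. Thus $z$ is submodular with respect to the full vertices.

\begin{lemma}\label{active}
Suppose $z$ takes at most $q\le q_0$ values on the subsets of $Y$ that miss at most $n^{0.6}$ vertices. Then at most $14q$ full vertices of $Y$ are joined to a full vertex by a redundant edge.
\end{lemma}
\begin{proof}
Otherwise, choose such a neighbour and a certificate for each of them. There is a set $Z$ of $2q$ of these vertices that avoids the chosen neighbours and certificates of its members. This contradicts Lemma~\ref{submod}(c), applied to $R\mapsto z((Y\sm(Z\cup U))\cup R)$, where $U$ is the set of their chosen neighbours.
\end{proof}

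Let $V$ be maximal among the tame supersets of $P_0$ in which every vertex is full. By Lemma~\ref{active}, $V$ can be made rainbow by deleting $14q_0$ vertices, so $V\cup T$ is tame whenever $|T|\le 2q_0+2$.

No $x\notin V$ is full in $V+x$. Otherwise, each $y\in V$ would satisfy
\[
m(V+x-y)\le m(V-y)+1=m(V+x)-1
\]
and so be full in $V+x$, contrary to maximality. It follows that $m(V\cup T)=m(V)$ for all $T$ as above. Now add vertices to $V$, at most two at a time, gaining a colour at each step. Each step increases $z$, so we collect all the colours in fewer than $q_0$ steps. Replace $\Omega$ by the resulting set; this can only shrink $F$. Now $\Omega$ is tame and has $k-1$ colours, so $|\Omega|=(1+o(1))n$.

Fix $0<\eps\le1/10$, and let
\[
\Z=\{z(Y):Y\subset\Omega,\ |Y|\ge(1-\eps)n\},\qquad q=|\Z|.
\]
The last argument shows that $|\Omega\sm V|\le2q$, while~\eqref{recur} and Lemma~\ref{divisor} give
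\begin{equation}\label{count}
|F|\ge(1-\eps-o(1))\,qn.
\end{equation}
By Lemma~\ref{active}, there is a rainbow set of size at least $|\Omega|-16q$. Since $|\Omega|\ge n-1\ge\sqrt{2k}-2$ and $1\le q\le|F|/\sqrt k$, Theorem~\ref{stability} follows.\qed

\subsection{Proof of Theorem~\ref{threehalves}}
Implicit constants may now depend on $\eps$. Put $P=\Omega^*$. Its vertices are full, so $P\subset V$. As $P$ is rainbow, $\mu=m(P)-|P|$ is $0$ or $1$, and $m(S)=|S|+\mu$ for all $S\subset V$ of size $\Omega(n)$. If such a set $S$ is rainbow and has $\ell$ colours on its loops, then
\begin{equation}\label{loops}
z(S)=\ell-\mu|S|.
\end{equation}
Since $k-1=\binom{m(\Omega)}2+z(\Omega)$, we also know that
\begin{equation}\label{sides}
z(\Omega)\ge t\qquad\text{or}\qquad z(\Omega)\le-s.
\end{equation}

Let $t\ge2$. If two sets of size $(1-o(1))n$ have different remainders, then $|F|\ge(2-o(1))n$ by~\eqref{recur} and Lemma~\ref{divisor}. This applies if $z(P)\ne z(\Omega)$. It also applies if $z(P)<0$, since then $\mu=1$ and we can delete a vertex whose loop is blank or repeated.

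Otherwise, $\mu=0$ and $P$ has $\ell\ge t$ colours on its loops. Deleting the vertices that carry the $j$ rarest of these leaves at least $(1-j/\ell)|P|$ vertices, with remainder $\ell-j$. Taking $j=0,1$ gives $|F|\ge(3/2-o(1))n$. If $t\ge3$, taking $j=0,1,2$ gives $|F|\ge(2-o(1))n$.

For $t=2$, the matching construction from~\cite{Gir} is a rainbow set of $n$ vertices whose loops are shared as equally as possible between two new colours.\qed

\subsection{Proof of Theorem~\ref{main}}
By~\eqref{count} and~\eqref{sides}, Theorem~\ref{main} follows from the two lemmas below on letting $\eps\to0$. Both use the fact that
\begin{equation}\label{small}
|z(S)|\le2q/\eps\quad\text{for all rainbow $S\subset V$ with $|S|\ge(1-\eps/2)n$.}
\end{equation}
This follows from~\eqref{loops}. If $\mu=0$, remove the $\lfloor\eps\ell/2\rfloor$ rarest loop colours in turn. If $\mu=1$, delete vertices with blank or repeated loops in turn. In either case, each step gives a new element of $\Z$, so there are fewer than $q$ steps.

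\begin{lemma}
If $z(\Omega)\le-s$ and $s\to\infty$, then $q\ge(1-2\sqrt\eps)\sqrt s$.
\end{lemma}
\begin{proof}
Assume $q\le\sqrt s$. Let $S$ be the set of vertices of $V$ lying on no redundant edge of $V$, so $|V\sm S|\le14q$. Let $b\in[\eps s,s]$. Since $z(V)\le z(\Omega)$, there is a minimal $T\subset V\sm S$ such that $Y=S\cup T$ has $z(Y)\le-b$. By~\eqref{small}, $T$ is nonempty.

Suppose $Y$ has $e$ redundant edges; they all lie inside $T$. A colour of $Y$ that is absent from $S$ lies on a unique edge, on a loop of $T$, or on at least two redundant edges. Hence $z(Y)\le z(S)+|T|-e/2$, and so $e\le2|z(Y)|+O(q)$. Some $x\in T$ lies on at most $\sqrt{2e}$ redundant edges, whence
\[
-b<z(Y-x)\le z(Y)+\sqrt{2e}+1\le-b+(2+o(1))\sqrt b.
\]
Thus $-\Z$ meets $[b-(2+o(1))\sqrt b,b)$ for every $b\in[\eps s,s]$. Across such an interval, the square root changes by $1+o(1)$. Therefore $q\ge(1-\sqrt\eps-o(1))\sqrt s$.
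\end{proof}

\begin{lemma}
If $z(\Omega)\ge t$ and $t\to\infty$, then $q\ge(1-2\sqrt\eps)\sqrt{2t}$.
\end{lemma}
\begin{proof}
Put $N=\sqrt t$ and $J=\Omega\sm P$, and assume $q\le2N$. Call $S\subset P$ \emph{admissible} if $|S|\ge(1-\eps/2)n$.

We first describe $m$. Call $x\in J$ \emph{rich} if it is full in $P+x$. Suppose that, as vertices of $J$ are added to $P+x$, a rich vertex $x$ ceases to be full when $y$ is added, and let $Y$ be the resulting set. For all but $o(n)$ vertices $v\in P$, the colours $\chi(xv)$ are distinct, and each appears at $y$ but nowhere else in $Y$ except on $xv$. All but $o(n)$ of these colours are covered by $Y^*$, and hence by a single vertex of $Y^*$, which must be $v$. So $\chi(yv)=\chi(xv)$ for all but $o(n)$ vertices $v\in P$, and $y$ is rich.

Call two rich vertices \emph{twins} if their edges to $v$ have the same colour for at least half of all $v\in P$. Twins are not full in each other's presence, so by the above they agree for almost all $v$. The rich vertices therefore split into \emph{classes} of twins. If $\lambda(T)$ is the number of classes meeting $T\subset J$, then for admissible $S$,
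\[
m(S\cup T)=|S|+\mu+\lambda(T).
\]
As $m(\Omega)=m(V)$, we have $|T|-\lambda(T)\le|J|-\lambda(J)=|\Omega\sm V|\le2q$.

Call $b\in[\eps t,t]$ \emph{crowded} if more than $N^{0.1}$ elements of $\Z$ lie within distance $N^{1.01}$ of $b$. Write $D=(1+\eps)\sqrt{2b}$.

\begin{claim*}
If $b$ is not crowded, then $|\Z\cap[b-jD,b)|\ge j$ for some integer $1\le j\le\log t$.
\end{claim*}

The lemma follows from this. Start at $b=t$, and move to $b-1$ if $b$ is crowded and to $b-jD$ otherwise, until $b<\eps t$. There are $O(qN^{0.91})=o(t)$ moves of the first kind. Moves of the second kind lower $\sqrt b$ by at most $(1+\eps+o(1))/\sqrt2$ for each element of $\Z$ passed. So $q\ge(1-\sqrt\eps-o(1))\sqrt{2t}/(1+\eps)$.

Suppose the claim fails for $b$; in particular, $\Z$ misses $[b-D,b)$. Choose a minimal $T\subset J$ such that $z(S\cup T)\ge b$ for some admissible $S$. By~\eqref{small}, $T$ is nonempty. Put $\lambda=\lambda(T)$, and let $S$ be a maximal admissible set maximising $z(S\cup T)$. By submodularity, adding the vertices of $P\sm S$ in turn lowers $z$ at every step, so $|P\sm S|<q$. The vertices of $S$ have nonnegative marginals for $z$, and this persists as $S$ shrinks.

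Call $S'\subset S$ \emph{valid} if it is admissible and $z(S'\cup T)\ge b$. For valid $S'$, deleting any nonempty subset of $T$ from $S'\cup T$ takes $z$ below $b-D$. We shall show that $|T|$ is appreciably smaller than $D$, and deduce that $b$ is crowded.

\medskip\noindent\emph{Step 1: double counting.}
From now on, classes are restricted to $T$. Call a class \emph{small} if it has at most $\log t$ vertices. Let $U$ contain one vertex from each other class, so $|U|=o(N)$. Split $T\sm U$ into \emph{parts}: the small classes, and the remaining vertices as singletons. For valid $S'$, put $Y=S'\cup T$ and $\partial B=z(Y)-z(Y\sm B)$. We show that
\begin{equation}\label{euler}
\sum_{\text{parts }B}\partial B+\sum_{v\in S'}\partial\{v\}\le2z(Y)+o(N)(\lambda+q).
\end{equation}

Put $\nu=|U|+\mu$ and $m=m(Y)$. Exactly $m-\nu$ of the deletions in~\eqref{euler} lower $m$, each by one. Each colour is covered by at most two of the deleted sets, and by at most one if it lies on a loop or on an edge meeting $U$. By Lemma~\ref{submod}(b), after deleting fewer than $q$ vertices of $S'$ from $S'\cup U$, each remaining vertex of $S'$ has at least $\nu$ private colours on its loop and its edges to $U$. So the left side of~\eqref{euler} is at most
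\[
2f(Y)-\nu(|S'|-q)-(m-\nu)(m-1)\le2z(Y)+\nu(\lambda+q),
\]
as required.

Every part has $\partial B\ge z(Y)-b+D$, so~\eqref{euler} gives $\lambda=O(N)$, and hence $|T|=O(N)$. Note also that a full vertex has marginal at most $|Y|-(m-1)\le|T|+1$.

\medskip\noindent\emph{Step 2: we may assume that $z(S\cup T)=b+O(N)$.}
This is clear if $T$ has a full vertex. Otherwise, take $x\in T$ and \emph{erode} it as follows. In each round, among the private colours of $x$ that do not appear within $T$, choose one with the fewest edges, and delete the other ends of these edges in turn.

A round lowers $z$ unless its colour was private to the last deleted vertex before the erosion began, because gaining a private colour raises the marginal of that vertex. In the exceptional case, the colour lay on a unique edge at $x$. Since $x$ is not full, exceptional rounds delete $o(n)$ vertices in all.

While the current set $S'$ is valid, there are at least $z(S'\cup T)-b+D-|T|$ colours to choose from. So as long as $z(S'\cup T)>b+|T|+10q/\eps$, a round deletes at most $\eps n/10q$ vertices. Fewer than $q$ rounds can lower $z$, so $z$ falls to this threshold after at most $\eps n/4$ deletions. Each deletion lowers $z$ by at most $|T|+1$, so the first set for which this happens is valid. Rename it $S$. Only $o(n)$ further vertices will be deleted below, so all sets stay admissible.

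The right side of~\eqref{euler} is now $2b+o(t)$. It follows that, for valid $S'$,
\begin{equation}\label{positive}
\text{at most $2b/D-\lambda+o(N)$ vertices of $S'$ have positive marginal.}
\end{equation}
Indeed, delete such vertices while validity can be retained. This happens at most $N^{0.1}$ times, as $b$ is not crowded. Those that remain then have marginal at least $D$, and we apply~\eqref{euler}.

\medskip\noindent\emph{Step 3: at $Y=S\cup T$, every part $B$ has $\partial B\ge|B|D-N^{0.8}$.}
We may assume that $B$ is a small class of size $j\ge2$ with $\partial B\le jD$. Each $y\in B$ is full in $Y_y=(Y\sm B)+y$, so by Lemma~\ref{active}, only $O(N)$ of its edges to $S$ are redundant in $Y_y$. Hence only $O(jN)$ colours appear both at a vertex of $B$ and within $Y\sm B$. Call these colours \emph{shared}.

Put $h(S')=z(S'\cup(T\sm B))$. If $v\in S'$ has marginal zero at $S'\cup T$, then its marginal for $h$ is at least $-j$, and is at most one more than the number of shared colours private to $v$ in $S'\cup(T\sm B)$. So this marginal exceeds $N^{0.6}$ in absolute value for only $o(N)$ such vertices $v$.

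Fix distinct $u,x\in B$. Let $L$ be the set of $v\in S$ such that $uv$ is redundant in $Y_u$ or $\chi(uv)\ne\chi(xv)$; then $|L|=o(n)$. Delete vertices of $L$ while there is one whose deletion retains validity and changes $h$ by at most $N^{0.6}$. Let $S'$ be the final set. Since $h(S)\in[b-jD,b)$ and $b$ is not crowded, $|h(S')-h(S)|\le N^{0.8}$. By~\eqref{positive} and the previous paragraph,
\[
|L\cap S'|\le2b/D-\lambda+o(N).
\]

The vertex $u$ has at least $D$ private colours in $S'\cup T$, and none of them is $\chi(uv)$ with $v\in S'\sm L$. So once the rest of $B$ is deleted, $u$ has at least
\[
D-j+|S'\sm L|\ge|S'|+\lambda+(D-2b/D)-o(N)>|S'|+\lambda
\]
private colours, and hence has positive marginal. Now delete the vertices of $B$ from $S'\cup T$ in turn, with $u$ last. Each of the first $j-1$ deletions lowers $z$ by at least $D-j$, and the last also lowers $z$. This gives $j$ elements of $\Z$ in $[h(S'),b)$. As the claim fails, $h(S')<b-jD$. Thus $\partial B\ge b-h(S)\ge jD-N^{0.8}$.

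\medskip\noindent\emph{Step 4: the contradiction.}
Step~3 and~\eqref{euler} give $|T|\le2b/D+o(N)\le D-\Omega(N)$. A full vertex therefore has marginal less than $D$. So no vertex of $T$ is full, and deleting a vertex of a valid set never takes $z$ below $b$. Erode any $x\in T$. There are always $\Omega(N)$ colours to choose from, so after $o(n)$ deletions, more than $N^{0.1}$ rounds have lowered $z$. All the values obtained lie in $[b,b+O(N)]$, so $b$ is crowded. This proves the claim and the lemma.
\end{proof}

\section{Upper bounds}\label{s:up}
In both of the patterns below, all loops are blank.

\begin{proof}[Proof of Theorem~\ref{upper}]
For (i), start with a rainbow set of $n+1$ vertices and arrange $2b$ of them in pairs, writing $x'$ for the partner of $x$. Whenever $x$ and $y$ lie in different pairs, merge the colours of $xy$ and $x'y'$. Also merge the colours of all $b$ edges $xx'$. A set of $i$ vertices containing exactly $j\ge1$ whole pairs spans
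\[
\binom i2-2\binom j2-(j-1)=\binom i2-(j^2-1)
\]
colours, and one containing no whole pair spans $\binom i2$ colours. So there are $k-1$ colours in all, and $|F|\le(n+1)b$.

For (ii), take disjoint rainbow sets of sizes $r$ and $a$ with no colour in common. If $d=0$, leave the edges between them blank. Otherwise, colour these edges independently and uniformly with $d$ new colours. We may assume that $r$ is large, so all $d$ colours are used with probability at least $1/2$.

Consider subsets with $i\ge1$ vertices in the first set and $j\ge1$ in the second, and put
\[
w_{ij}=\left\lceil6d\left(\frac{\log(er/i)}j+\frac{\log(ea/j)}i\right)\right\rceil.
\]
If $ij\ge2d\log d$, the probability that some such subset misses $w_{ij}$ new colours is at most
\[
\binom ri\binom aj d^{w_{ij}}e^{-w_{ij}ij/d}\le\Big(\frac{er}i\Big)^i\Big(\frac{ea}j\Big)^je^{-w_{ij}ij/2d}\le e^{-2(i+j)}.
\]
These bounds sum to less than $1/2$. So some colouring uses all $d$ new colours and gives at most $w_{ij}$ values of $f$ for each such pair $(i,j)$. We have
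\[
\sum_{i,j}w_{ij}\le ra+O(dr\log a+da\log r)=ra+O(rd\log a).
\]
The $O(d\log^2d)$ pairs with $0<ij<2d\log d$ give at most $d+1$ values each, which is $O(rd\log a)$ in total. The $r+a+1$ pairs with $ij=0$ give one value each.
\end{proof}

Taking $r=n$ gives $\psi(k)=O(k^{3/4}\log k)$ for every $k$. For most $k$, we do better by varying $r$.

\begin{proof}[Proof of Theorem~\ref{typical}]
The lower bound follows from Theorem~\ref{main}. For the upper bound, choose $k$ uniformly subject to $X\le n<2X$. Let $\omega\to\infty$ arbitrarily slowly with $X$, and put $M=\lfloor\omega\log X\rfloor$ and $W=\lfloor\sqrt{X/\log X}\rfloor$. For $1\le h\le M$, let $E_h$ be the event that
\[
t_h=k-1-\binom{n-h}2=t+hn-\binom{h+1}2
\]
equals $\binom a2+d$ for some $a$ and some $0\le d<W$. If any $E_h$ holds, Theorem~\ref{upper}(ii) with $r=n-h$ gives
\[
\psi(k)=O(X\sqrt{MX}+XW\log X)=O(k^{3/4}\sqrt{\omega\log k}).
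\]
So it suffices to show that some $E_h$ holds with probability $1-o(1)$.

Almost all pairs $(n,t)$ in our range are covered by disjoint squares of side $\lfloor X^{3/4}\rfloor$ lying within the range. Condition on one such square. The gaps between triangular numbers near $t_h$ are then $(1+o(1))a_h$, where $a_h=\Theta(\sqrt{hX})$. Hence $\mathbb P(E_h)=(1+o(1))W/a_h$, and $\sum_h\mathbb P(E_h)=\Theta(\sqrt\omega)$.

For $h\ne h'$, the point $(t_h,t_{h'})$ is uniform on those integer points $(x,y)$ of a parallelogram for which $x-y$ lies in a fixed class modulo $|h-h'|$. The parallelogram has area $\Omega(X^{3/2})$ and perimeter $O(MX^{3/4})$. Cut the plane into rectangles at the triangular numbers. Those meeting the parallelogram have diameter $O(\sqrt{MX})$, so those meeting its boundary are negligible. Since $|h-h'|=o(W)$, counting points in the other rectangles gives
\[
\mathbb P(E_h\cap E_{h'})=(1+o(1))\frac{W^2}{a_ha_{h'}}=(1+o(1))\,\mathbb P(E_h)\mathbb P(E_{h'}).
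\]
Chebyshev's inequality completes the proof.
\end{proof}

\section{Conclusion}\label{s:conc}
Theorem~\ref{main} is attained asymptotically at points spread throughout each interval between consecutive triangular numbers, but we do not expect it to be attained for most $k$. The logarithm in Theorem~\ref{upper}(ii) arises because each dyadic range of $j$ contributes about $rd$ values, and we believe that this loss cannot be avoided.

\begin{conjecture}
If $\omega(k)\to\infty$, then $\psi(k)\ge k^{3/4}\sqrt{\log k}/\omega(k)$ for all $k$ in a set of asymptotic density one.
\end{conjecture}

We have not proved even that $\psi(k)/k^{3/4}$ is unbounded. The structural results of Section~\ref{s:low} do apply in this range, so what is missing is a finer count of the remainders.

When $t$ is fixed, $\psi(k)/n$ tends to $1$ for $t\le1$ and to $3/2$ for $t=2$. It would be interesting to continue this sequence.

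\begin{problem}
For each fixed $t$, and for each fixed $s$, determine the asymptotic behaviour of $\psi(k)/n$ as $n\to\infty$.
\end{problem}

\end{document}
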